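# A short proof of the DeVito–Sherman theorem on Bazaikin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and Sherman determined which Bazaikin spaces are quasi-positively curved, and which are almost positively curved, in their natural metric. We give a short proof of their full theorem. A point has positive curvature exactly when a certain Hermitian form on $\mathbb C^4$ is definite. The classification then follows from evaluating this form at permutation matrices, a dimension count, and Bessel's inequality. We also prove the curvature criterion, starting from O'Neill's formula.

## 1. Introduction

Let $G=SU(5)$ and $K=S(U(4)\times U(1))$, with Lie algebras $\mathfrak g$ and $\mathfrak k$. Regard $\mathbb C^4$ as $e_5^\perp\subset\mathbb C^5$, and define on it the antiunitary map
$$Jv=(-\bar v_3,-\bar v_4,\bar v_1,\bar v_2).$$
Then $J^2=-1$ and $Jv\perp v$. The group $Sp(2)$ consists of the elements of $U(4)$ that commute with $J$.

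Let $q=(q_1,\dots,q_5)$ be a tuple of odd integers with
$$\gcd(q_a+q_b,\;q_c+q_d)=2\qquad\text{for all distinct }a,b,c,d, \tag{1}$$
and put $s=\sum q_\ell$. The *Bazaikin space* $\mathcal B_q$ is the quotient of $G$ by the effectively free action
$$(h,z)\cdot A=\operatorname{diag}(z^{q_1},\dots,z^{q_5})\,A\,\operatorname{diag}(h,z^s)^{-1}$$
of $Sp(2)\times S^1$.

Put $\langle X,Y\rangle=-\operatorname{tr}XY$, fix any $t>0$, and give $G\times K$ the bi-invariant metric $\langle\,,\rangle\oplus t\langle\,,\rangle$. The *natural metric* on $\mathcal B_q$ is the one that makes
$$\pi:G\times K\to\mathcal B_q,\qquad (g,k)\mapsto[gk^{-1}],$$
a Riemannian submersion. Equivalently, it is induced by the Cheeger deformation of $G$ along $K$. It has non-negative sectional curvature.

Call a point *positively curved* if all planes at that point have positive sectional curvature. The metric is *quasi-positively curved* if such a point exists, and *almost positively curved* if these points form an open dense set.

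**Theorem** (DeVito–Sherman [DS]). *Equip $\mathcal B_q$ with its natural metric.*

**(i)** *It is quasi-positively curved if and only if $q$ is not a permutation of $\pm(1,1,1,-1,-3)$.*

**(ii)** *It is almost positively curved if and only if it is positively curved or $q$ is a permutation of $\pm(1,1,1,1,-1)$.*

### Previous work

By Bazaikin [B] and Dearricott–Eschenburg [DE], $\mathcal B_q$ is positively curved exactly when the sums $q_a+q_b$, $a\ne b$, are all positive or all negative. Kerin [K] gave two equations that detect zero-curvature planes. He proved quasi-positive curvature when four $q_\ell$ have the same sign, and almost positive curvature for $(1,1,1,1,-1)$.

DeVito and Sherman completed the classification. Theirs is the only proof I know of, and it is the one cited in the later account [DF]. An analogous theorem for Eschenburg spaces is proved in [DJ].

### What is new

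The contribution of this note is the proof. Most of the work in [DS] goes into two steps, and each becomes a few lines here.

* **Zero-curvature planes at every point for $(1,1,1,-1,-3)$.** In [DS, Proposition 3.3] this takes a case distinction and a chain of estimates on rows of a unitary matrix. Here it follows because three homogeneous linear equations on $\mathbb C^4$ have a non-zero solution.
* **Open sets of points with zero-curvature planes.** In [DS, 3.4–3.9] a neighbourhood is cut out by four conditions with explicit constants, and is then treated in three lemmas and two propositions. Here it suffices to note that the form is indefinite at one permutation matrix.

The proof in [DS] also imports the positive curvature theorem, Kerin's almost positive example, his list of tuples with a vanishing sum, and his zero-curvature criterion. We assume none of these.

The use of permutation matrices to find positively curved points comes from [K] and [DS], and the arithmetic in the first half of (i) is a shortened form of [DS, Lemma 3.1]. The dimension count is the one familiar from the proof of Weyl's eigenvalue inequalities.

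## 2. Proof of the theorem

For $A\in G$ and $v\in\mathbb C^4$, put
$$f_A(v)=\sum_{\ell=1}^5q_\ell\,|(Av)_\ell|^2+\sum_{\ell=1}^5q_\ell\,|(AJv)_\ell|^2. \tag{2}$$
Both $(Av)_\ell$ and $\overline{(AJv)_\ell}$ are complex linear in $v$, so $f_A$ is a Hermitian form. For a unit vector $v$, each of the two sums in (2) is a weighted average of the $q_\ell$.

**Proposition.** *The point $[A]\in\mathcal B_q$ is positively curved if and only if $f_A$ is positive definite or negative definite.*

This is a reformulation of Kerin's criterion. We prove it directly in Section 3.

Let $\mathcal D\subset G$ be the open set of those $A$ for which $f_A$ is definite. The projection $G\to\mathcal B_q$ is open. So $\mathcal B_q$ is quasi-positively, almost positively, or positively curved exactly when $\mathcal D$ is non-empty, dense, or all of $G$, respectively.

Negating $q$ does not change $\mathcal D$. Permuting $q$ translates $\mathcal D$ by a signed permutation matrix in $G$. We may therefore assume
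$$q_1\ge q_2\ge q_3\ge q_4\ge q_5,\qquad q_3>0.$$

For distinct $a,b,c,d$, there is a signed permutation matrix $A\in G$ taking $e_1,e_3,e_2,e_4$ to $e_a,e_b,e_c,e_d$. For this matrix,
$$f_A(v)=(q_a+q_b)\big(|v_1|^2+|v_3|^2\big)+(q_c+q_d)\big(|v_2|^2+|v_4|^2\big). \tag{3}$$

### Proof of (i)

By (3), $\mathcal D$ is non-empty if two disjoint pairs have sums that are both positive or both negative.

* If $q_1+q_4>0$, use it together with $q_2+q_3>0$.
* If $q_1+q_4<0$, use it together with $q_2+q_5\le q_1+q_4$.
* If $q_1+q_4=0$, then (1) gives $|q_2+q_3|=|q_2+q_5|=2$. Since $q_5\le q_4<0$, we get $q=(n,1,1,-n,-3)$ with $n\in\{1,3\}$. For $n=3$, use $q_2+q_4=q_3+q_5=-2$.

Only $q=(1,1,1,-1,-3)$ remains. Let $A\in G$ be arbitrary. Three homogeneous linear equations on $\mathbb C^4$ have a non-zero solution, so there are unit vectors $v,w$ with
$$(Av)_1=(Av)_2=(Av)_3=0,\qquad (Aw)_4=(Aw)_5=\overline{(AJw)_5}=0.$$
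Bounding the weighted averages in (2) gives
$$f_A(v)\le q_4+q_1=0,\qquad f_A(w)\ge q_3+q_4=0.$$
So $f_A$ is not definite, and $\mathcal D$ is empty. ∎

### Proof of (ii)

Suppose first that $q_4+q_5<0$. Since $q_1+q_2>0$, formula (3) shows that the open set
$$\{A\in G:\ f_A(e_1)>0>f_A(e_2)\}$$
is non-empty. It is disjoint from $\mathcal D$, so $\mathcal B_q$ is not almost positively curved.

Now suppose that $q_4+q_5\ge0$. For a unit vector $v$, put $p_\ell=|(Av)_\ell|^2+|(AJv)_\ell|^2$. The vectors $Av$, $AJv$, $Ae_5$ are orthonormal. Hence $\sum p_\ell=2$, and $p_5\le1-|A_{55}|^2$ by Bessel's inequality. Therefore
$$f_A(v)\ \ge\ q_4(2-p_5)+q_5p_5\ \ge\ q_4+q_5+(q_4-q_5)|A_{55}|^2. \tag{4}$$

If $q_4+q_5>0$, then (4) gives $\mathcal D=G$, so $\mathcal B_q$ is positively curved.

If $q_4+q_5=0$, then $q_4>0$, and (1) gives $q_1+q_2=2$. Thus $q=(1,1,1,1,-1)$. By (4), $\mathcal D$ contains $\{A: A_{55}\neq0\}$. This set is dense, because $A_{55}$ is a non-zero real-analytic function on the connected manifold $G$. So $\mathcal B_q$ is almost positively curved. ∎

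## 3. Proof of the proposition

This section condenses the known analysis of zero-curvature planes in [B], [DE], [Z] and [K]. The conclusion of Step 1 is a special case of results of Wilking [W] and Tapp [T].

The unit sphere of $\mathbb C^4$ is connected, so $f_A$ fails to be definite exactly when it vanishes on some unit vector. We show that this happens exactly when there is a zero-curvature plane at $[A]$.

### Step 1. Zero-curvature planes correspond to commuting horizontal pairs

Put $Q=\operatorname{diag}(q_1,\dots,q_5)$ and $R=\operatorname{diag}(0,0,0,0,s)$. The vertical space of $\pi$ at $(g,k)$ is spanned by the vector fields
$$(gU,\,kU),\qquad (0,\,Vk),\qquad \big(i(Q-\tfrac s5I)g,\ i(R-\tfrac s5I)k\big), \tag{5}$$
where $U\in\mathfrak k$ and $V\in\mathfrak{sp}(2)$. Each of these fields is left-invariant or right-invariant on $G\times K$.

Let $\xi,\eta$ be orthonormal horizontal vectors at a point, with horizontal extensions $\tilde\xi,\tilde\eta$. O'Neill's formula [O], combined with the curvature formula for a bi-invariant metric, reads
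$$\sec(\pi_*\xi,\pi_*\eta)=\tfrac14\big|[\xi,\eta]\big|^2+\tfrac34\big|[\tilde\xi,\tilde\eta]^{\mathrm{vert}}\big|^2.$$
Here $[\xi,\eta]$ is the Lie algebra bracket, taken after left translation to the identity.

We claim that the second term vanishes if $[\xi,\eta]=0$. In that case the left-invariant extensions of $\xi,\eta$ commute, and so do the right-invariant extensions. Let $\alpha$ be the 1-form dual to one of the fields (5). It is left- or right-invariant, so computing $d\alpha$ with the corresponding extensions gives $d\alpha(\xi,\eta)=0$. Since $\alpha$ vanishes on horizontal fields, $\alpha([\tilde\xi,\tilde\eta])=-d\alpha(\xi,\eta)=0$. This proves the claim. So the curvature is zero if and only if $[\xi,\eta]=0$.

Write $X_{\mathfrak k}$ for the orthogonal projection of $X\in\mathfrak g$ to $\mathfrak k$. By (5), the horizontal vectors at $(A,I)$ are the vectors $(AX,-X_{\mathfrak k}/t)$, where $X\in\mathfrak g$ is orthogonal to $\mathfrak{sp}(2)$ and to
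$$Z=i(A^*QA-R).$$
Hence there is a zero-curvature plane at $[A]$ if and only if some 2-plane $\sigma=\operatorname{span}_{\mathbb R}(X,Y)\subset\mathfrak g$ satisfies
$$\sigma\perp\mathfrak{sp}(2),\qquad\sigma\perp Z,\qquad[X,Y]=[X_{\mathfrak k},Y_{\mathfrak k}]=0. \tag{6}$$

### Step 2. Solving (6)

Write
$$X=i\begin{pmatrix}S&x\\x^*&-\operatorname{tr}S\end{pmatrix},\qquad Y=i\begin{pmatrix}T&y\\y^*&-\operatorname{tr}T\end{pmatrix},$$
with $S,T$ Hermitian $4\times4$ matrices and $x,y\in\mathbb C^4$. Conjugation by $J$ is an orthogonal involution of $\mathfrak u(4)$ with fixed space $\mathfrak{sp}(2)$. So $\sigma\perp\mathfrak{sp}(2)$ means that $iS$ and $iT$ anticommute with $J$. Equivalently, $S$ and $T$ commute with $J$.

For $0\ne v\in\mathbb C^4$, put $L_v=\operatorname{span}_{\mathbb C}(v,Jv)$. Its orthogonal complement $L_v^\perp$ in $\mathbb C^4$ is $J$-invariant, so it equals $L_w$ for any non-zero $w\in L_v^\perp$. Taking $w$ to be an eigenvector gives the following fact.

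> $(*)$ If a Hermitian matrix commutes with $J$ and has $v$ as an eigenvector, then it is scalar on $L_v$ and scalar on $L_v^\perp$.

For a unit vector $v$, let $P_v$ be the orthogonal projection of $\mathbb C^5$ onto $L_v$, and put
$$Y_v=i(5P_v-2I)\in\mathfrak k.$$
Then $Y_v\perp\mathfrak{sp}(2)$. Since $\operatorname{tr}Z=0$ and $P_vR=0$, we have
$$\langle Y_v,Z\rangle=5\operatorname{tr}(P_vA^*QA)=5f_A(v). \tag{7}$$

*Suppose that $f_A(v)=0$ for a unit vector $v$.* Take $Y=Y_v$. Take $X$ with $S=0$ and with $0\ne x\in L_v^\perp$ chosen so that $X\perp Z$; this is one real linear condition on $x$. Then $X_{\mathfrak k}=0$ and $XP_v=P_vX=0$. Together with (7), this gives (6).

*Conversely, suppose that (6) holds.* By (7), it suffices to show that $\sigma$ contains some $Y_v$. The upper left blocks of the two bracket equations give $[S,T]=0$ and $xy^*=yx^*$. Thus $x$ and $y$ are linearly dependent over $\mathbb R$, and after changing the basis of $\sigma$ we may assume $y=0$. The upper right block of $[X,Y]=0$ now reads
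$$Tx=-(\operatorname{tr}T)\,x.$$

* If $x\neq0$, choose a unit vector $v\in L_x^\perp$. By $(*)$, $T$ is a scalar $\lambda$ on $L_v$ and a scalar $\mu$ on $L_x$, with $\mu=-2\lambda-2\mu$. So $(\lambda,\mu)$ is proportional to $(3,-2)$, and $Y$ is a non-zero multiple of $Y_v$.
* If $x=0$, then $S$ and $T$ are linearly independent. They commute, so they have a common unit eigenvector $v$. By $(*)$, they span the two-dimensional space of Hermitian matrices that are scalar on each of $L_v$ and $L_v^\perp$. So again $Y_v\in\sigma$.

This proves the proposition, and with it the theorem. ∎

**Remark.** Kerin's criterion, as quoted in [DS, Proposition 2.4], says that there is a zero-curvature plane at $[A]$ if and only if
$$\sum_\ell q_\ell\big(1-|A_{\ell5}|^2\big)=0\qquad\text{or}\qquad\sum_\ell q_\ell\big(|(Ah)_{\ell2}|^2+|(Ah)_{\ell4}|^2\big)=0\ \text{ for some }h\in Sp(2).$$
These equations are $f_A(e_1)+f_A(e_2)=0$ and $f_A(he_2)=0$. Since $Sp(2)$ is transitive on the unit sphere, the second is solvable exactly when $f_A$ is not definite. The first is therefore redundant. A reader who takes Kerin's criterion as given, as [DS] does, needs only this remark and Section 2.
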